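# A converse to the Laurent phenomenon for acyclic cluster algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caldero and Keller proved that the cluster-tilting objects of the cluster category of an acyclic quiver correspond to the clusters of its cluster algebra. We show that they account for *all* localizations of that algebra which are Laurent polynomial rings. More generally, an element of an acyclic skew-symmetrizable cluster algebra is a scalar multiple of a cluster monomial if and only if it becomes a unit under some embedding into a Laurent polynomial ring. Thus the abstract algebra determines its cluster structure. This solves the isomorphism problem for these algebras and describes their automorphisms.

## 1. Introduction

### Known results

Let $Q$ be an acyclic quiver with cluster category $\mathcal C_Q$. The main theorem of Caldero and Keller [CK, Theorem 4] says that $M\mapsto X_M$ is a bijection from indecomposable rigid objects to cluster variables, and from basic cluster-tilting objects to clusters. It has been extended to reachable objects for arbitrary quivers without loops or 2-cycles [Pl, CKLP], and to acyclic skew-symmetrizable matrices [Ru]. See [Fe] for recent work on skew-symmetrizable characters. In these theorems the target of the bijection is defined by mutation. They do not say whether the algebra has other coordinate systems with the Laurent property.

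The strongest results we know in that direction are the following.

- The set of cluster variables determines the clusters (Cao–Li [CL]). An endomorphism taking a cluster to a cluster is a cluster automorphism (Cao–Li–Liu–Pan [CLLP]).
- For monoidal categorifications of acyclic type coming from quantum affine or quiver Hecke algebras, real simple modules are cluster monomials (Sakamoto [Sa]). This controls Laurent families consisting of simple modules.
- Isomorphisms and automorphism groups of coefficient-free cluster algebras are known in rank two (Blanc–Dolgachev [BD]).

Our results hold in every rank and concern arbitrary elements of the algebra.

### New results

Let $\tilde B=(b_{ij})$ be an $m\times n$ integer matrix whose top $n\times n$ block $B$ is skew-symmetrizable. Let $A=A(\tilde B)$ be its cluster algebra over $\mathbb C$, with the frozen variables $x_{n+1},\dots,x_m$ inverted. Cluster monomials may contain negative powers of frozen variables.

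We always assume that $\tilde B$ has no zero column. This is harmless, since a zero column gives an invertible variable, which can be declared frozen. Unless stated otherwise, $B$ is **acyclic**, numbered so that $b_{ij}\ge0$ for $n\ge i>j$.

Call $f\in A$ **toric** if some injective $\mathbb C$-algebra homomorphism $A\to\mathbb C[z_1^{\pm1},\dots,z_l^{\pm1}]$, for some $l$, maps $f$ to a unit. A **Laurent chart** is a localization $A[1/f]\subset\operatorname{Frac}A$ isomorphic to a Laurent polynomial ring. Both notions depend only on the abstract algebra $A$.

Write $\operatorname{Newt}$ for the Newton polytope in the initial variables, and $\vartheta_g$, $g\in\mathbb Z^m$, for the theta functions of [GHKK].

**Theorem 1.** *For $0\ne f\in A$ the following are equivalent.*

- (a) *$f$ is a scalar multiple of a cluster monomial.*
- (b) *$f$ is toric.*
- (c) *For all $r\ge1$, every $h\in A$ with $\operatorname{Newt}h\subset r\operatorname{Newt}f$ is a scalar multiple of $f^r$.*
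- (d) *$f$ is a scalar multiple of some $\vartheta_g$ with $\vartheta_g^r=\vartheta_{rg}$ for all $r\geq1$.*

**Theorem 2.** *Every Laurent chart of $A$ is the Laurent ring of a unique extended cluster. In particular, if $z_1,\dots,z_m\in A$ are algebraically independent and $A\subset\mathbb C[z_1^{\pm1},\dots,z_m^{\pm1}]$, then the $z_i$ are scalar multiples of monomials in one extended cluster.*

For a seed, put $\hat y_k=\prod_{i\le m}x_i^{b_{ik}}$.

**Theorem 3.** *Let $A'=A(\tilde B')$, with $B'$ not assumed acyclic, and let $\varphi:A'\to A$ be any isomorphism of $\mathbb C$-algebras. For each seed of $A'$ there is a seed of $A$ such that, after renumbering, their mutable variables satisfy*
$$\varphi(x_k')\in A^\times x_k,\qquad \varphi(\hat y'_k)=\hat y_k^{\pm1}.$$
*The exchange matrices of these seeds agree up to a sign on each connected component. If $m=n$ and $B$ is connected, then*
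$$\operatorname{Aut}_{\mathbb C}(A)=\operatorname{Hom}(\operatorname{coker}B,\mathbb C^\times)\rtimes\operatorname{Aut}_{\rm cl}(A),$$
*where $\operatorname{Aut}_{\rm cl}$ is the cluster automorphism group of [ASS].*

For quivers we obtain the following strengthening of the Caldero–Keller theorem.

**Corollary 4.** *Let $Q$ be acyclic without isolated vertices. Then $M\mapsto X_M$ induces bijections from the isomorphism classes of*

1. *rigid objects of $\mathcal C_Q$ to toric elements of $A(Q)$ up to scalars;*
2. *indecomposable rigid objects to irreducible toric elements up to scalars;*
3. *basic cluster-tilting objects $T$ to Laurent charts, by $T\mapsto A(Q)[1/X_T]$.*

The implication (a)⇒(b) is the Laurent phenomenon. We prove (b)⇒(c) in §3, (c)⇒(d) in §4, and (d)⇒(a) in §§5–7. The other results follow in §8, which also treats some non-acyclic algebras.

Section 4 rests on valuative independence, a theorem of Cheung–Magee–Mandel–Muller [CMMM]; we include a proof of the form we need. Folding of scattering diagrams, used in §6, appears in [Zh]. Lemma 11 extends an argument of Asai [As].

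## 2. Theta functions

Choose positive integers $s_i$ such that $(b_{ij}/s_i)_{i,j\le n}$ is skew-symmetric. For $a\in\mathbb N^n$ and $p\in\mathbb R^m$ put
$$|a|=\sum a_i,\qquad \ell_a(p)=\sum_{i\le n}a_ip_i/s_i .$$
Then $\ell_a(\tilde Ba)=0$. We work in $\mathbb C[x_1^{\pm1},\dots,x_m^{\pm1}][[t_1,\dots,t_n]]$, and put $I=(t_1,\dots,t_n)$ and $y^a=t^ax^{\tilde Ba}$. The *exponent* of a monomial $t^cx^p$ is $p$. Let $C^\pm=\{p:\pm p_i\ge0\text{ for }i\le n\}$. A point of $\mathbb R^m$ is *general* if it lies on no rational linear hyperplane.

A *wall* is a rational polyhedral cone of codimension one in some $\ker\ell_a$, with $a\in\mathbb N^n$ primitive, together with a function $1\neq\psi\in1+y^a\mathbb N[[y^a]]$. Crossing the wall fixes $t$ and sends $x^p$ to $x^p\psi^{\nu(p)}$. Here $\nu$ is the primitive integral linear form that vanishes on the wall and is positive on the side one comes from.

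A *broken line* for $g\in\mathbb Z^m$ is a path $\gamma:(-\infty,0]\to\mathbb R^m$ with finitely many linear pieces, subject to these rules.

- Each piece is labelled by a monomial, the first by $x^g$.
- The velocity on a piece is $-p$, where $p$ is the exponent of its label.
- The label changes only when crossing walls. It is then multiplied by a monomial occurring in $\psi^{\nu(p)}$, where $\psi$ is the product of the functions of the walls through that point. Note that $\nu(p)>0$.

If such a path contains a general point, then all but countably many of its points are general, and none lies on two rational hyperplanes. Summing the last labels of the broken lines ending at a general point $\xi$, each weighted by the product of the coefficients of the monomials chosen, gives
$$\theta_{g,\xi}=x^gF_{g,\xi},\qquad F_{g,\xi}\in\mathbb N[[y]],\quad F_{g,\xi}(0)=1 .$$

We use the walls of the cluster scattering diagram of $B$ with principal coefficients, pulled back along $\mathbb R^m\to\mathbb R^n$. Thus $F_{g,\xi}$ depends only on $B$ and the first $n$ coordinates of $g$ and $\xi$. Write $\theta_g=\theta_{g,\xi}$ for $\xi\in C^+$. The following facts are from [GHKK, §§1–4, 6, 7].

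**(S1)** Modulo $I^N$ only finitely many walls are nontrivial. The composite $\Phi_{\xi,\xi'}$ of the crossings along a generic path from $\xi$ to $\xi'$ depends only on the endpoints, and $\theta_{g,\xi'}=\Phi_{\xi,\xi'}(\theta_{g,\xi})$. Using nearly straight paths, one computes $\Phi_{\xi,\xi'}$ from walls whose hyperplanes separate $\xi$ from $\xi'$.

**(S2)** We have $\theta_{g,\xi}\theta_{g',\xi}=\sum_{c\in\mathbb N^n}\alpha_c\,t^c\,\theta_{g+g'+\tilde Bc,\xi}$, with $\alpha_c\in\mathbb N$ independent of $\xi$ and $\alpha_0=1$.

**(S3)** The $g$-vector cones of the seeds are the maximal cones of a simplicial fan in $\mathbb R^n$. We call them, and their preimages in $\mathbb R^m$, *cluster chambers*. Their interiors meet no wall. Mutation leads to the chamber across a facet, and that facet carries the function $1+y^c$, where $\pm c$ is the corresponding $c$-vector. For $g$ in a cluster chamber, $\theta_g$ is the cluster monomial with principal coefficients and $g$-vector $g$.

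**(S4)** If $\theta_g$ is a Laurent polynomial, then so is $\theta_{g,\xi}$ for $\xi$ in any cluster chamber, and $\theta_g$ is Laurent in every cluster.

Every wall satisfies
$$\tilde Ba\ne0.\tag{1}$$
Indeed, the derivations $Z_a:x^p\mapsto\ell_a(p)x^py^a$ satisfy $[Z_a,Z_c]=\ell_a(\tilde B(a+c))Z_{a+c}$. So those with $\tilde Ba\ne0$ span a graded Lie algebra. Its completion contains the logarithms of the initial crossings $T_i:x^p\mapsto x^p(1+y_i)^{p_i}$, and the order-by-order construction of the diagram takes place inside it.

Since $B$ is acyclic, mutating at $1,\dots,n$ in turn replaces the $g$-vectors $e_1,\dots,e_n$ by their negatives one at a time. Hence $C^-$ is a cluster chamber, and the crossing from $C^+$ to $C^-$ is
$$\Phi_{+,-}=T_n\circ\dots\circ T_1.\tag{2}$$

**Lemma 5.** *Every $\theta_g$ is a Laurent polynomial. The specializations $\vartheta_g=\theta_g|_{t=1}$ span $A$, and $x^g$ occurs in $\vartheta_g$.*

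*Proof.* Write $g=g'+g''$ with integral $g'\in C^+$ and $g''\in C^-$. By (S2) and (S3), $\theta_g$ is bounded coefficientwise by the Laurent polynomial $\theta_{g'}\theta_{g''}$. Positivity now shows that the sums in (S2) are finite. So the $\vartheta_g$ span an algebra. By (S3) and (S4) it lies between $A$ and the upper cluster algebra, and these two coincide for acyclic $B$ [Mu2]. The last assertion follows from positivity. ∎

For $w\in\mathbb R^m$, let $v_w(h)$ be the minimum of $w\cdot p$ over the exponents $p$ of a Laurent polynomial $h$ in $x$.

## 3. Proof of (b)⇒(c)

Suppose $A\subset L=\mathbb C[z_1^{\pm1},\dots,z_l^{\pm1}]$ and $f\in L^\times$. Put $D_i=z_i\,\partial/\partial z_i$ and $\partial_j=x_j\,\partial/\partial x_j$. For nonzero $h_1,\dots,h_m\in\mathbb C(z)$ put
$$J(h_1,\dots,h_m)=\det(D_ih_j/h_j)_{i,j\le m}.$$
The $x_j$ are algebraically independent. So after renumbering the $z_i$ we have $J_0:=J(x_1,\dots,x_m)\ne0$. The chain rule and Cramer's rule give, for $0\ne h\in\mathbb C(x)$,
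$$\partial_jh/h=J(x_1,\dots,x_{j-1},h,x_{j+1},\dots,x_m)/J_0 .$$

We will use the following observation twice.

> (∗) Let $v$ be a real valuation of $\mathbb C(z)$, trivial on $\mathbb C$, with $v(J(h_1,\dots,h_m))\ge v(J_0)$ for all $h_1,\dots,h_m$. Then $v=v_w$ on $\mathbb C[x^{\pm1}]$, where $w_j=v(x_j)$.

Indeed, the displayed formula gives $v(\partial_jh)\ge v(h)$. Each term of a Laurent polynomial $h$ is obtained from $h$ by applying a polynomial in the $\partial_j$ with constant coefficients. So each term has valuation at least $v(h)$, which proves (∗).

First let $v=\operatorname{ord}_\pi$ for a prime element $\pi$ of $L$. Then $D_ih_j/h_j-v(h_j)D_i\pi/\pi$ is regular at $\pi$. The matrix $(v(h_j)D_i\pi/\pi)$ has rank at most one, so $v(J(h_1,\dots,h_m))\ge-1$.

Suppose $v(J_0)=-1$. Then (∗) and Lemma 5 give
$$w\cdot g\ \ge\ v_w(\vartheta_g)=v(\vartheta_g)\ \ge\ 0\qquad\text{for all }g\in\mathbb Z^m .$$
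Thus $w=0$. But then every $D_ix_j/x_j$ is regular at $\pi$, contradicting $v(J_0)=-1$. Hence $J_0\in L$.

Now let $v$ be any monomial valuation in the variables $z$. Then $v(D_ih)\ge v(h)$, so $v(J(h_1,\dots,h_m))\ge0$. An element of $L$ on which all monomial valuations are nonnegative is constant. So $J_0$ is constant, and (∗) applies to every such $v$.

If $h\in A$ and $\operatorname{Newt}h\subset r\operatorname{Newt}f$, it follows that $v(h/f^r)\ge0$ for every such $v$. Since $h/f^r\in L$, it is constant. ∎

## 4. Proof of (c)⇒(d)

**Lemma 6.** *Consider a path between general points $\xi_0,\xi_1$ that obeys the rules for broken lines, with an arbitrary first label. If its first label occurs in $\theta_{g,\xi_0}^r$, then its last label occurs in $\theta_{g,\xi_1}^r$.*

*Proof.* Work modulo a high power of $I$, so that there are finitely many crossings. A crossing multiplies the part of $\theta_{g,\xi}^r$ of $\nu$-degree $k$ by $\psi^k$, which has $\nu$-degree zero. The label has $\nu$-degree $k>0$. Both factors then have nonnegative coefficients, so nothing cancels. ∎

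**Lemma 7** (cf. [CMMM]). *Let $w$ be general. Let $\gamma,\gamma'$ be broken lines for $g,g'$ that end at the same general point of $C^+$ with the same exponent $p$. If $w\cdot p=v_w(\vartheta_g)=v_w(\vartheta_{g'})$, then $g=g'$ and the last labels are equal.*

*Proof.* If $\gamma=\gamma'$ as parametrized paths, their exponents agree throughout. Then $g=g'$, and the labels agree by (1).

Otherwise let $[\tau,0]$ be the largest final interval on which they agree. At time $\tau$ they leave a wall with the same exponent $q$. They arrive with different exponents $q-\tilde Bc$ and $q-\tilde Bc'$, where both $y^c$ and $y^{c'}$ occur in $\psi^{\nu(q)}$. Put $\delta=\tilde B(c'-c)\ne0$, and let $\xi_0=\gamma(\tau+\varepsilon)$ be general, with $\varepsilon>0$ small. The one-step computation in Lemma 6 shows that

- the exponents $q$ and $q+\delta$ occur in $\theta_{g,\xi_0}$;
- the exponents $q$ and $q-\delta$ occur in $\theta_{g',\xi_0}$.

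Let $q=q_0,q_1,\dots,q_l=p$ be the successive exponents of $\gamma$ after $\xi_0$. Suppose the $j$-th bend uses the form $\nu_j$ and the monomial $y^{c_j}$. Put
$$k_j=\nu_j(q_{j-1})>0,\qquad K=k_1\cdots k_l,\qquad U_j(u)=u+\frac{\nu_j(u)}{k_j}\tilde Bc_j .$$
Each $U_j$ is a rational unipotent linear map, and $U_jq_{j-1}=q_j$. Put $U=U_l\cdots U_1$.

For a large integer $r$, the exponent $u_0=K(rq+\delta)$ occurs in $\theta_{g,\xi_0}^{Kr}$. Put $u_j=U_ju_{j-1}$. By induction $u_{j-1}\in k_j\cdots k_l\,\mathbb Z^m$. So $r_j=\nu_j(u_{j-1})/k_j$ is an integer, and it is positive for large $r$.

Start at $\xi_0$ with velocity $-u_0$, and switch from $-u_{j-1}$ to $-u_j$ on reaching $\ker\nu_j$. As $r\to\infty$ this path converges, up to parametrization, to the tail of $\gamma$. The monomial $y^{c_j}$ comes from finitely many walls, each containing the $j$-th bending point of $\gamma$ in its relative interior. For large $r$ the new path crosses these same walls. It may therefore bend there by $y^{r_jc_j}$, which changes the exponent $u_{j-1}$ to $u_j$. We stop it at a general point of $C^+$.

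By Lemma 6, the exponent $K(rp+U\delta)$ occurs in $\vartheta_g^{Kr}$. Minimality of $w\cdot p$ gives $w\cdot U\delta\ge0$. The same argument for $g'$ and $-\delta$, using the same maps $U_j$, gives $w\cdot U\delta\le0$. This is impossible, since $U\delta$ is a nonzero rational vector and $w$ is general. ∎

Lemma 7 has two consequences.

1. For general $w$, the $\vartheta_g$ have pairwise distinct $w$-minimal exponents. So they form a basis of $A$. If $\vartheta_g$ occurs in the expansion of $f$, then $v_w(\vartheta_g)\ge v_w(f)$ for all general $w$. Hence $\operatorname{Newt}\vartheta_g\subset\operatorname{Newt}f$.
2. For general $w$, the coefficient in $\theta_g$ of its $w$-minimal $x$-monomial is a scalar times a single monomial in $t$.

Now assume (c). By consequence 1, $f$ is a scalar multiple of some $\vartheta_g$. By (S2),
$$\theta_g^r=\sum_c\alpha_ct^c\theta_{rg+\tilde Bc},\qquad\alpha_c\ge0,\quad\alpha_0=1 .\tag{3}$$
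By consequence 1 and (c), each $\vartheta_{rg+\tilde Bc}$ with $\alpha_c\ne0$ is proportional to $f^r$. In particular it is proportional to $\vartheta_{rg}$, so $\tilde Bc=0$. Thus $\theta_g^r=\alpha(t)\theta_{rg}$ for a polynomial $\alpha$ with $\alpha(0)=1$. By consequence 2, $\alpha$ has only one term. So $\alpha=1$, which proves (d). ∎

## 5. A finiteness property

Fix $g\in\mathbb Z^m$, and give $y^c$ the *weight* $\ell_c(g)$. The weights lie in a discrete subgroup of $\mathbb Q$. For $N\ge1$ let
$$V_N=\{\xi:\ \ell_a(\xi)\ell_a(g)>0\text{ for all }a\in\mathbb N^n\text{ with }|a|<N,\ \ell_a(g)\ne0\}.$$
This is an open convex cone containing $g$. Choose general points $\xi^\pm\in V_N\cap(g+C^\pm)$.

The signs of $\ell_a(\xi^\pm)$ for $0<|a|<N$ do not depend on this choice. So, for each $h\in\mathbb Z^m$, there is a unique series $F_h^-\in\mathbb N[[y]]$ with $F_h^-\equiv F_{h,\xi^-}\pmod{I^N}$ for every $N$ and every such choice. Define
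$$\sigma=(s_1,\dots,s_n,0,\dots,0),\qquad G_g=\text{the weight-zero part of }F^-_\sigma .$$

Modulo $I^N$, the crossing $\Phi_{\xi^+,\xi^-}$ involves only walls of weight zero. It therefore fixes $x^g$ and preserves weights. A hyperplane $\ker\ell_a$ separating $C^+$ from $\xi^+$ has $\ell_a(g)<\ell_a(\xi^+)<0$. Since $\theta_\sigma=x^\sigma$, all nonconstant terms of $F_{\sigma,\xi^+}$ have negative weight. Hence
$$\Phi_{\xi^+,\xi^-}(x^\sigma)\equiv x^\sigma G_g\pmod{I^N}.\tag{4}$$

**Proposition 8.** *If $\vartheta_g^r=\vartheta_{rg}$ for all $r\ge1$, then $G_g$ is a polynomial.*

*Proof.* Positivity in (3) gives $\theta_g^r=\theta_{rg}$. By (S1), $(F_g^-)^r=F^-_{rg}$.

*Step 1: $F_g^-=1$.* Fix $N$ and $u\in\mathbb Z^m$. For large $k$, all vectors $kg+u+\tilde Bc$ with $|c|<N$ lie in $V_N$. Consider a broken line for $kg+u$ that ends in $V_N$ and whose last label is not in $I^N$. Each of its points is the endpoint plus a nonnegative combination of such vectors. So it lies in $V_N$ and bends only at walls of weight zero.

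If $u=0$, its first piece is parallel to those walls, so it cannot bend at all. Thus $(F_g^-)^k=F^-_{kg}\equiv1\pmod{I^N}$, and so $F_g^-\equiv1\pmod{I^N}$. This holds for every $N$.

*Step 2: $F^-_{kg+\sigma}\to G_g$ coefficientwise as $k\to\infty$.* Take a broken line $\gamma$ as in Step 1, with $u=\sigma$ and endpoint $\xi^+$. Write its label at time $\tau$ as $x^{kg+\sigma}y^{c(\tau)}$. The function $\tau\mapsto\ell_{c(\tau)}(\gamma(\tau))$ is continuous, because a bend by $y^a$ takes place on $\ker\ell_a$. It is initially zero, and on each piece its derivative is
$$-\ell_c(kg+\sigma+\tilde Bc)=-|c| .$$
If $\gamma$ bends, we get $\ell_{c(0)}(\xi^+)<0$. But $\ell_{c(0)}(\xi^+)>\ell_{c(0)}(g)=0$. Hence $\theta_{kg+\sigma,\xi^+}\equiv x^{kg+\sigma}\pmod{I^N}$. By (4), $F^-_{kg+\sigma}\equiv G_g\pmod{I^N}$ for large $k$.

*Step 3: descent on weights.* A hyperplane $\ker\ell_a$ separating $C^-$ from $\xi^-$ has $\ell_a(g)>\ell_a(\xi^-)>0$. So the weights in any $F_h^-$ are bounded below, and its part of lowest weight equals that of $F_{h,\xi}$ for $\xi\in C^-$. By Lemma 5 and (S4), this part is a polynomial.

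Let $\mu_k\le0$ be the lowest weight in $F^-_{kg+\sigma}$. By (S2) and Step 1,
$$F^-_{(k+1)g+\sigma}\le F_g^-F^-_{kg+\sigma}=F^-_{kg+\sigma}$$
coefficientwise. So $\mu_k$ is nondecreasing. If $\mu_k<0$, then the finitely many terms of weight $\mu_k$ eventually disappear, by Step 2. Since the weights are discrete, $\mu_k=0$ for some $k$.

For this $k$, the weight-zero part of $F^-_{kg+\sigma}$ is a polynomial. It bounds $G_g$ coefficientwise. ∎

## 6. The series $G_g$ and framed representations

The series $G_g$ does not depend on the frozen rows. In §§6–7 we therefore take $m=n$. The assumption on zero columns is not used in these two sections.

Let $s=\operatorname{lcm}(s_1,\dots,s_n)$. Define an acyclic quiver $\Gamma$ with vertices $(i,\alpha)$, $\alpha\in\mathbb Z/s_i$, on which $\mathbb Z/s$ acts by translation. For $i>j$ and each pair $((j,\beta),(i,\alpha))$ in the orbit of $((j,0),(i,0))$, draw $s_jb_{ij}/\operatorname{lcm}(s_i,s_j)$ arrows from $(j,\beta)$ to $(i,\alpha)$. This number is an integer because $s_jb_{ij}=-s_ib_{ji}$. The action extends to the arrows. The exchange matrix $b^\Gamma_{uv}=\#(v\to u)-\#(u\to v)$ satisfies
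$$\sum_\alpha b^\Gamma_{(i,\alpha),(j,\beta)}=b_{ij}.\tag{5}$$

For a dimension vector $d$ of $\Gamma$ put $\bar d_i=\sum_\alpha d_{(i,\alpha)}$. For $p\in\mathbb R^n$ and a representation $E$ of dimension vector $d$, put $p(E)=\ell_{\bar d}(p)$. Call $E$ *$g$-semistable* if $g(E)=0$ and $g(E')\le0$ for all subrepresentations $E'$.

Let $\mathcal M_d(g)$ be the moduli space of pairs $(E,e)$, where $E$ is a $g$-semistable complex representation of dimension vector $d$, and $e\in\bigoplus_vE_v$ lies in no proper $g$-semistable subrepresentation. These are the smooth models of Engel and Reineke [ER]. Since $\Gamma$ is acyclic, they are smooth projective varieties without odd cohomology [ER, KW]. In particular,
$$\mathcal M_d(g)\ne\emptyset\ \Longrightarrow\ \chi(\mathcal M_d(g))>0.\tag{6}$$

**Proposition 9.** $G_g=\sum_d\chi(\mathcal M_d(g))\,y^{\bar d}$.

*Proof.* We use Bridgeland's formula [Br, Theorems 1.4 and 1.5], which builds on work of Reineke. Let $\eta$ be a real weight on $\Gamma$ that is nonzero on all nonzero dimension vectors. In the cluster scattering diagram of $\Gamma$,
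$$\Phi^\Gamma_{+,\eta}\Big(\prod_vx_v\Big)=\prod_vx_v\cdot\sum_dK_d(\eta)\,y^d.\tag{7}$$
Here $K_d(\eta)$ is the Euler characteristic of the moduli space of pairs $(E,e)$ of dimension vector $d$ such that

- $\eta(E')<0$ for every nonzero subrepresentation $E'$;
- $\eta(E/E')>0$ for every proper subrepresentation $E'$ containing $e$.

(To meet the nondegeneracy convention of [Br], attach a new vertex to each vertex of $\Gamma$, and afterwards set the new $y$-variables to zero.)

Let $\xi\in\mathbb R^n$ be general, and put $\eta(d)=\ell_{\bar d}(\xi)$. Let $\mathcal G_<$ be the group of continuous automorphisms that fix $t$ and multiply each $x_i$ by a series $1+\sum\lambda_cy^c$ in which all $c$ satisfy $\ell_c(\xi)<0$. Define $\mathcal G_>$ similarly. These groups intersect trivially. So
$$\Phi_{+,-}=\Phi_{\xi,-}\circ\Phi_{+,\xi}$$
is the unique factorization of $\Phi_{+,-}$ in $\mathcal G_>\mathcal G_<$. The same holds for $\Gamma$ and $\eta$.

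By (2), $\Phi^\Gamma_{+,-}$ is the ordered product of the automorphisms $\prod_\alpha T_{(i,\alpha)}$, and the factors within each of these commute. So it commutes with $\mathbb Z/s$. Since $\eta$ is invariant, uniqueness shows that $\Phi^\Gamma_{\eta,-}$ and $\Phi^\Gamma_{+,\eta}$ commute with $\mathbb Z/s$ too. They therefore descend along the specialization $x_{(i,\alpha)}\mapsto x_i$, $t_{(i,\alpha)}\mapsto t_i$.

By (5), this specialization sends $y_{(i,\alpha)}$ to $y_i$, and $\prod_\alpha T_{(i,\alpha)}$ descends to $T_i$. By uniqueness again, $\Phi^\Gamma_{+,\eta}$ descends to $\Phi_{+,\xi}$. Thus (7) gives
$$F_{\sigma,\xi}=\sum_dK_d(\eta)\,y^{\bar d}.$$

Now take $\xi=\xi^-$. For a nonzero representation $E'$ of dimension less than $N$, we have $\xi^-(E')<0$ if and only if $g(E')\le0$. So when $|\bar d|<N$ and $\ell_{\bar d}(g)=0$, the two conditions above define $\mathcal M_d(g)$. ∎

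## 7. Proof of (d)⇒(a)

Let $\Bbbk=\mathbb C(q)$ and $\Bbbk'=\mathbb C(q^{1/s})$, with Galois group $\mathbb Z/s$. Fix an abstract isomorphism of the algebraic closure of $\Bbbk$ with $\mathbb C$. Let
$$\Lambda=(\Bbbk'\Gamma)^{\mathbb Z/s},$$
where the group acts on both the scalars and the quiver. By Galois descent, $\Lambda\otimes_\Bbbk\Bbbk'=\Bbbk'\Gamma$. So $\Lambda$ is a finite-dimensional hereditary $\Bbbk$-algebra, with one simple module $S_i$ for each orbit of vertices.

A finite-dimensional $\Lambda$-module $X$ gives a representation $X_{\mathbb C}=X\otimes_\Bbbk\mathbb C$ of $\Gamma$. Put $p(X)=p(X_{\mathbb C})$. Then $p(S_i)=p_i$, which identifies $\mathbb R^n$ with $\operatorname{Hom}(K_0(\operatorname{mod}\Lambda),\mathbb R)$.

Let $\mathcal W_g$ be the category of $g$-semistable $\Lambda$-modules. It is closed under kernels, cokernels and extensions. Call $X\in\mathcal W_g$ *cyclic* if some $e\in X$ lies in no proper semistable submodule.

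**Lemma 10.** *Let $g\in\mathbb Z^n$. If $G_g$ is a polynomial, the cyclic objects of $\mathcal W_g$ have bounded dimension. Moreover, $G_g=1$ if and only if $\mathcal W_g=0$.*

*Proof.* Among the subrepresentations of $X_{\mathbb C}$ on which $g$ is maximal there is a largest one. It is Galois-stable, so it descends. Thus $X$ is semistable if and only if $X_{\mathbb C}$ is.

Likewise, for $X\in\mathcal W_g$ and $e\in X$, the smallest semistable subrepresentation of $X_{\mathbb C}$ containing $e$ descends. So a cyclic object gives a point of some $\mathcal M_d(g)$. Proposition 9 and (6) now prove the first claim. They also show that $G_g=1$ implies $\mathcal W_g=0$, since simple objects of $\mathcal W_g$ are cyclic.

Conversely, if $G_g\ne1$, then $\Gamma$ has a nonzero semistable representation. It is defined over a finite extension of $\Bbbk$. Restricting scalars gives a nonzero $\Lambda$-module $X$ such that $X_{\mathbb C}$ is a sum of Galois conjugates of that representation. So $X\in\mathcal W_g$. ∎

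We use three standard facts about basic two-term silting complexes $T=T_1\oplus\dots\oplus T_n$ over $\Lambda$. The *silting cone* of $T$ is spanned by the linear forms $X\mapsto\sum_k(-1)^k\dim\operatorname{Hom}(T_i,X[k])$.

**(R1)** Silting cones are rational, simplicial and of full dimension. We have $\mathcal W_g=0$ in the interior of such a cone, and $\mathcal W_g\ne0$ on its boundary. Mutation leads to the cone across a facet [As, §3].

**(R2)** Suppose the heart of the tilt of $\operatorname{mod}\Lambda$ at a torsion pair has finite length. Then it has $n$ simple objects $X_j$, and $\{p:p(X_j)\ge0\text{ for all }j\}$ is a silting cone ([KY]; see [As, §3]).

**(R3)** Since $\Lambda$ is hereditary, any two such complexes are connected by mutations through two-term complexes [Hu].

**Lemma 11.** *If $g\in\mathbb Z^n$ and the cyclic objects of $\mathcal W=\mathcal W_g$ have bounded dimension, then $g$ lies in a silting cone.*

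*Proof.* Choose a cyclic object $P$ of maximal dimension, with generator $e$. Given $X\in\mathcal W$ and $x\in X$, let $Y$ be the smallest semistable submodule of $P\oplus X$ containing $(e,x)$. The projection $Y\to P$ is onto, hence bijective by maximality. So some map $P\to X$ sends $e$ to $x$. It is unique, because kernels of maps in $\mathcal W$ are semistable.

Thus $\operatorname{Hom}(P,X)\cong X$ naturally on $\mathcal W$. So $P$ is a projective generator, and $\mathcal W$ is equivalent to the module category of a finite-dimensional algebra. In particular $\mathcal W$ has finitely many simple objects. The length of an object of $\mathcal W$ is bounded in terms of the length of its top, and also in terms of the length of its socle.

Consider the torsion pair
$$\mathcal T=\{X:g\ge0\text{ on all quotients of }X\},\qquad \mathcal F=\{X:g<0\text{ on all nonzero submodules of }X\}.$$
Let $\mathcal H$ be the tilted heart. It consists of the complexes with $H^{-1}\in\mathcal F$, $H^0\in\mathcal T$ and no other cohomology. The additive function $g$ takes values in $\mathbb N$ on $\mathcal H$, and it vanishes exactly on $\mathcal W$. So in any monotone chain of subobjects in $\mathcal H$, the subquotients eventually lie in $\mathcal W$.

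To see that $\mathcal H$ has finite length, it therefore suffices to bound the lengths of those subobjects and quotients $Y$ of a given $X\in\mathcal H$ that lie in $\mathcal W$. Let $S$ be simple in $\mathcal W$. For a subobject, $\operatorname{Hom}(S,Y)$ embeds in $\operatorname{Hom}(S,X)$, which bounds the socle of $Y$. For a quotient, $\operatorname{Hom}(Y,S)$ embeds in $\operatorname{Hom}(X,S)$, which bounds the top of $Y$.

So $\mathcal H$ has finite length. Since $g\ge0$ on $\mathcal H$, (R2) finishes the proof. ∎

The next lemma is known (compare [Ru]). We prove it to match conventions.

**Lemma 12.** *Every silting cone is a cluster chamber.*

*Proof.* Let $g$ be integral. By (4) and (S3), $G_g=1$ if $g$ is in the interior of a cluster chamber. If $g$ is in the relative interior of a facet, then $G_g$ is a positive power of $1+y^c$. By Lemma 10, $\mathcal W_g=0$ in the first case and $\mathcal W_g\ne0$ in the second.

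Suppose a cluster chamber and a silting cone have overlapping interiors. If they were different, the interior of one would meet the relative interior of a facet of the other, in an integral point. This contradicts the previous paragraph and (R1). So they coincide.

The silting cone of $\Lambda$ is $C^+$. If a silting cone equals a cluster chamber, then their neighbours across any facet have overlapping interiors, so they also coincide. Now apply (R3). ∎

If (d) holds, then Proposition 8 and Lemmas 10, 11 and 12 put $g$ in a cluster chamber. By (S3), $\vartheta_g$ is a cluster monomial. **This proves Theorem 1.** ∎

## 8. Consequences

We begin with a standard observation, valid without acyclicity. The exchange binomial $P_k=x_kx_k^*$ is not a Laurent monomial, because $\tilde B$ has no zero column. By the Laurent phenomenon in the mutated cluster, a Laurent monomial lying in $A$ has nonnegative exponents in all mutable variables. Therefore:

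- the units of $A$ are the nonzero scalar multiples of frozen Laurent monomials;
- every divisor of a cluster monomial is a scalar multiple of a cluster monomial in the same cluster;
- up to units, the mutable variables of a cluster are exactly the irreducible elements of $A$ that are invertible in its Laurent ring.

Distinct cluster variables are not associates, since their $g$-vectors in $\mathbb Z^n$ differ.

**Proof of Theorem 2.** Let $A[1/f]$ be a Laurent chart. Then $f$ is toric, so it is a scalar multiple of a monomial in some extended cluster $x'$. Hence $A[1/f]\subset\mathbb C[x'^{\pm1}]$.

The ring $A[1/f]$ is spanned by its units, and these are scalar multiples of Laurent monomials in $x'$. Each $x'_i$ lies in their span, so it is itself a unit. The two rings are therefore equal. Uniqueness follows from the observation above. For the last statement take $f=z_1\cdots z_m$. ∎

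**Proof of Theorem 3.** The Laurent ring of an extended cluster $x'$ of $A'$ is a Laurent chart. By Theorem 2, $\varphi$ takes it to the Laurent ring of an extended cluster $x$ of $A$. Comparing the irreducible elements that become invertible shows that the ranks agree and that, after renumbering, $\varphi(x_k')\in A^\times x_k$ for $k\le n$.

Apply the same argument to the mutation of $x'$ at $k$. It corresponds to a cluster different from $x$ that contains all $x_i$ with $i\ne k$. By (S3), this is the mutation of $x$ at $k$. Hence $\varphi(P_k')\in A^\times P_k$.

Both $\varphi(P_k')$ and $P_k$ have exactly two terms as Laurent polynomials in $x$. Taking the ratio of the two terms gives $\varphi(\hat y_k')=\hat y_k^{\varepsilon_k}$ with $\varepsilon_k=\pm1$. Thus $b'_{ik}=\varepsilon_kb_{ik}$ for $i,k\le n$. Both matrices are sign-skew-symmetric, so $\varepsilon_i=\varepsilon_k$ whenever $b_{ik}\ne0$.

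Now let $A'=A$ and $m=n$, with $B$ connected. Then the two exchange matrices agree up to a global sign, so $x_i'\mapsto x_i$ defines a cluster automorphism. After composing with its inverse, $\varphi$ rescales the variables of $x'$ and fixes every $\hat y'_k$. Taking $x'$ to be the initial cluster, these rescalings form the group $\operatorname{Hom}(\operatorname{coker}B,\mathbb C^\times)$.

Conversely, each such rescaling multiplies every cluster variable $x^gF(\hat y)$ by a scalar, so it is an automorphism. These automorphisms form the kernel of the action on the lines spanned by cluster variables. This kernel is normal and meets $\operatorname{Aut}_{\rm cl}(A)$ trivially. ∎

**Proof of Corollary 4.** Every rigid object is a sum of summands of a cluster-tilting object, and $X_{M\oplus N}=X_MX_N$. By [CK, Theorem 4], the $X_M$ with $M$ rigid are therefore exactly the cluster monomials. By (S3), nonisomorphic rigid objects give different theta functions, which are not proportional. Now apply Theorems 1 and 2 and the observation above. ∎

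The results on charts extend beyond the acyclic case.

**Proposition 13.** *Drop acyclicity. Assume that $C^-$ is a cluster chamber, that $A$ equals its upper cluster algebra, and that the union of the cluster chambers is dense. Then Theorems 2 and 3 hold for $A$.*

*Proof.* The first two assumptions give Lemma 5, and hence (b)⇒(c)⇒(d). Let $A[1/f]$ be a Laurent chart. Multiplying its coordinates by a large power of $f$, we find algebraically independent $z_1,\dots,z_m\in fA$ that are units in $A[1/f]$.

Every product $z^a$ with $a\in\mathbb N^m$ is toric, so it is proportional to a theta function. If $z_i$ is proportional to $\vartheta_{g_i}$, then (S2) shows that $z^a$ is proportional to $\vartheta_{\sum a_ig_i}$. The $g_i$ are therefore linearly independent.

By density, some $\sum a_ig_i$ with all $a_i$ positive integers lies in a cluster chamber. So $f$ divides a cluster monomial, and hence is one up to a scalar. The proofs of Theorems 2 and 3 now apply unchanged. ∎

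**Remark.** If $A$ is acyclic and factorial, then it is noetherian [Mu1] and every affine open subset of $\operatorname{Spec}A$ is principal. Theorem 2 then says that every open algebraic torus in $\operatorname{Spec}A$ is a cluster torus.

Without factoriality one must restrict to principal open sets, as we have done. For example, let $A=\mathbb C[x,x',z^{\pm1}]/(xx'-1-z^2)$. The formulas $x=u(z+i)$ and $x'=(z-i)/u$ define an open torus with coordinates $u,z$ that is not a cluster torus.
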